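\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\fp}{{\rm f.p.}\!\int_0^\infty}

\begin{document}

\begin{center}
{\Large\bf Zero sound and brane bending in the Higgs branch}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the collective modes of the D3-D5 intersection with charge density and internal flux $q$, keeping the fluctuation of the bending of the D5-brane. This fluctuation is sourced by any density wave and was left out of earlier computations. Once it is included, the speed of zero sound is $1/\sqrt2$ for every $q$, instead of growing towards the speed of light. We obtain the dispersion relation in closed form through fourth order in the momentum $k$, and the flux first appears at third order. At large flux we find the whole dispersion curve and its width by reducing the problem to a Lam\'e equation. The frequency reaches a maximum and then falls as $1/k$, while the mode remains long-lived. We also compute the diffusion constant for arbitrary flux, magnetic field, and anyon parameter, and show that the spherically symmetric sector has no growing modes.
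\end{abstract}

\section{Introduction}

Probe branes with electric flux on their worldvolume provide solvable models of strongly coupled matter at finite density. At zero temperature they support a propagating density wave, the holographic zero sound \cite{KSS}, which gives way to charge diffusion when the system is heated \cite{DS,BDGO}. Its dispersion relation is usually known analytically only through order $k^2$, and larger momenta have been explored numerically.

Our subject is the intersection
\beq
\begin{array}{ccccccccccc}
 &0&1&2&3&4&5&6&7&8&9\\
D3:&\times&\times&\times&\times&\_&\_&\_&\_&\_&\_\\
D5:&\times&\times&\times&\_&\times&\times&\times&\_&\_&\_
\end{array}
\eeq
which describes massless hypermultiplets on a planar defect in ${\cal N}=4$ super Yang-Mills theory \cite{KR,DFO}. A flux $q$ through the two-sphere wrapped by the D5-brane puts the theory on its Higgs branch and bends the brane in the direction $z=x^3$ \cite{Arean}. This branch survives at non-zero density \cite{CK,Ammon}.

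The zero sound of this system was studied by Itsios, Jokela, and Ramallo \cite{IJR}, who found a speed
\beq
u_0^2={1+q^2\over2}\,F\Big(1,{5\over4};{3\over2};-q^2\Big)\,,
\label{old_speed}
\eeq
interpolating between $u_0^2=1/2$ at $q=0$ and $u_0^2=1$ at $q=\infty$. They also computed the leading attenuation, the gap due to a weak magnetic field or to anyonic boundary conditions, and the diffusion constant. In their analysis only the gauge field fluctuates. Wapler \cite{Wapler} had earlier pointed out that the gauge field mixes with the embedding when both flux and density are present, but he too dropped the mixing. The analogous mixing for massive quarks without flux has been treated in full. There it is needed for the Einstein relation to hold \cite{MST}, and it leads to equal speeds of zero and first sound \cite{KP,IJR2}. As far as we know, the coupled problem with flux has not been solved.

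In this paper we solve it. We show that the embedding cannot be held fixed, and that (\ref{old_speed}) must be replaced by $u_0^2=1/2$. We then carry the expansion two orders beyond that of \cite{IJR} and find the actual dependence on the flux, eqs. (\ref{Re_omega}) and (\ref{Im_omega}). At large $q$ this expansion breaks down for wavelengths comparable to the extent $L$ of the brane in the $z$ direction. In that limit we obtain the dispersion relation for all values of $kL$, eqs. (\ref{curve}) and (\ref{width}). It is not monotonic, and at short wavelengths the zero sound has negative group velocity. Magnetic fields of any strength are included by means of electric-magnetic duality.

The fluctuation equations, the duality map, and the absence of growing modes are exact statements about the probe action. The dispersion relations are derived by matched asymptotic expansions. Their remainders are fixed by power counting and are quoted up to possible logarithms.

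The plan of the paper is the following. Section \ref{setup} reviews the background and the duality. In section \ref{fluct} we derive the coupled equations. The zero sound is obtained at small momentum in section \ref{zs} and at large flux in section \ref{large}. Section \ref{diff} deals with diffusion, and section \ref{concl} contains our conclusions.

\section{The brane setup}
\label{setup}

We use the conventions of \cite{IJR}. The background is
\beq
ds^2=r^2\big(-f\,dt^2+dx^2+dy^2+dz^2\big)+{dr^2\over r^2f}+d\Omega_5^2\,,\qquad f=1-{r_h^4\over r^4}\,,
\eeq
with $r_h=\pi T$ and $C^{(4)}_{txyz}=r^4$. The D5-brane extends along $(t,x,y,r)$ and wraps a maximal ${\mathbb S}^2$, which carries the flux $q\,{\rm vol}({\mathbb S}^2)$ with $q\geq0$. The only worldvolume fields invariant under the $SO(3)\times SO(3)$ symmetry are $z$ and the gauge field along $(t,x,y,r)$. Keeping all of them is a consistent truncation. Up to an overall constant their Lagrangian is
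\beq
{\cal L}=-\tau\sqrt{-\det(g+F)}+q\,r^4z'\,,\qquad\qquad \tau=\sqrt{1+q^2}\,,
\label{L4}
\eeq
where $g$ is the four-dimensional induced metric and a prime denotes $\partial_r$. The state with density $d>0$ and magnetic field $F_{xy}=B$ is \cite{IJR}
\beq
A_t'={d\over W}\,,\qquad z'={q\over W}\,,\qquad W^2=r^4+d^2+\tau^2B^2+q^2r_h^4\,.
\label{background}
\eeq
At $T=B=0$ the chemical potential and the extent of the brane along $z$ are
\beq
\mu=K\sqrt d\,,\qquad L={q\mu\over d}\,,\qquad K\equiv\int_0^\infty{dr\over\sqrt{1+r^4}}={\Gamma(1/4)^2\over4\sqrt\pi}\,.
\label{muL}
\eeq
The length $L$ plays the role of a thickness of the defect \cite{MW,Wapler}.

Let us define a two-form $H$ by ${1\over2}\epsilon^{abcd}H_{cd}=\partial{\cal L}/\partial F_{ab}$, with $\epsilon^{rtxy}=1$. It is closed on shell. Its boundary components are the density and the current, $H_{xy}=\rho$, $H_{yt}=J_x$, and $H_{tx}=J_y$. The alternative quantization \cite{Witten,JLL,BL} used in \cite{IJR} holds the boundary components of $F-nH$ fixed, so that the fluctuations obey
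\beq
E_x=-n\,J_y\,,\qquad\qquad E_y=n\,J_x\,,
\label{anyon_bc}
\eeq
where $E_i=F_{it}$. The standard quantization is $n=0$.

On any four-dimensional metric the Born-Infeld equations and stress tensor are invariant under constant phase rotations of $H+i\tau F$ \cite{GR}. The gauge field enters the equation for $z$ only through its stress tensor. Therefore these rotations are a symmetry of all the equations that follow from (\ref{L4}). They were applied to the conductivities of this system in \cite{Wapler}. Writing $d+i\tau B=\tilde d\,e^{i\alpha}$, we can remove the magnetic field by multiplying $H+i\tau F$ by $e^{-i\alpha}$. Since $\tau(F-nH)={\rm Im}\,[(1-i\tau n)(H+i\tau F)]$, this shifts $\arctan(\tau n)$ by $-\alpha$. Thus the spectrum at $(d,B,n)$ equals the spectrum at $(\tilde d,0,\tilde n)$, where
\beq
\tilde d=\sqrt{d^2+\tau^2B^2}\,,\qquad\qquad \tilde n={nd-B\over d+\tau^2nB}\,.
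\label{duality}
\eeq
We may therefore compute at $B=0$ and restore $B$ at the end.

\section{Fluctuations}
\label{fluct}

We take the momentum along $x$. At $B=0$ the reflection $y\to-y$ decouples $a_y$ from the other fields in the bulk, so we first set $A_y=0$. The remaining gauge field lives in three dimensions and can be traded for a scalar, as in the relation between D2- and M2-branes \cite{Townsend}.

Let $\gamma$ be the induced metric along $(t,x,r)$ and let $b^a=(F_{xr},F_{rt},F_{tx})$. The first term of (\ref{L4}) is $-\tau r\,(|\gamma|-\gamma_{ab}b^ab^b)^{1/2}$. We enforce the Bianchi identity by adding $-b^a\partial_a\phi$. Eliminating $b^a$ then gives $-|\gamma|^{1/2}(\tau^2r^2+\gamma^{ab}\partial_a\phi\,\partial_b\phi)^{1/2}$, so that
\beq
{\cal L}=-\sqrt{\big(1+\langle z,z\rangle\big)\big(\tau^2r^4+\langle\phi,\phi\rangle\big)-\langle z,\phi\rangle^2}+q\,r^4z'\,.
\label{Ldual}
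\eeq
Here $\langle X,Y\rangle=h\,X'Y'+\partial_xX\,\partial_xY-\dot X\dot Y/f$ and $h=r^4f$. The original variables are recovered from
\beq
H_{xy}=\partial_x\phi\,,\qquad H_{yt}=-\dot\phi\,,\qquad F_{xt}={\partial{\cal L}\over\partial\phi'}\,.
\label{dictionary}
\eeq

Let us put $\phi=x\,d+\chi$ and $z=z_0(r)+\zeta$, with $z_0'=q/W$, and define
\beq
P=W^2+q^2h=\tau^2r^4+d^2\,.
\eeq
With a subscript $x$ on $\chi$ and $\zeta$ denoting $\partial_x$, the ingredients of (\ref{Ldual}) are
\begin{align}
1+\langle z,z\rangle&={P\over W^2}+{2qh\over W}\,\zeta'+\langle\zeta,\zeta\rangle\,,\nonumber\\
\tau^2r^4+\langle\phi,\phi\rangle&=P+2d\,\chi_x+\langle\chi,\chi\rangle\,,\\
\langle z,\phi\rangle&={qh\over W}\,\chi'+d\,\zeta_x+\langle\zeta,\chi\rangle\,.\nonumber
\end{align}
The terms of ${\cal L}$ linear in the fluctuations are total derivatives. The quadratic terms are
\begin{align}
{\cal L}_2={}&{\dot\chi^2+W^2\dot\zeta^2\over2fW}-{hW\over2P}\big(\chi'^2+W^2\zeta'^2\big)-{P-d^2\over2PW}\big(\chi_x^2+W^2\zeta_x^2\big)\nonumber\\
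&-{qdh\over P}\big(\zeta'\chi_x-\zeta_x\chi'\big)\,.
\label{L2}
\end{align}

We can now compare with \cite{IJR}. If $\zeta$ is deleted from (\ref{L2}), the combination $hW\chi'/P$ obeys their equation (3.8) for the electric field at $B=0$. The ratio of the radial integrals of the coefficients of $-\chi_x^2$ and $\dot\chi^2$ then gives (\ref{old_speed}) at $T=0$. However, at $\zeta=0$ the equation of motion of $\zeta$ reads
\beq
\Big({qdh\over P}\Big)'\chi_x={4qd\,r^3\,(d^2+\tau^2r_h^4)\over P^2}\,\chi_x=0\,.
\label{obstruction}
\eeq
By (\ref{dictionary}), $\chi_x$ is the density fluctuation. Thus, for $qd\neq0$ no density wave leaves the brane at rest. The numerical checks in \cite{IJR} integrate the truncated equations and are not sensitive to this point.

To solve the coupled problem we complete squares. Using the identity $W^2(P-d^2)-q^2d^2h=P\,(W^2-d^2)$, we get
\begin{align}
2{\cal L}_2={}&{\dot\chi^2+W^2\dot\zeta^2\over fW}-{W^2-d^2\over W^3}\big(\chi_x^2+W^2\zeta_x^2\big)\nonumber\\
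&-{hW\over P}\Big(\chi'-{qd\over W}\,\zeta_x\Big)^2-{hW^3\over P}\Big(\zeta'+{qd\over W^3}\,\chi_x\Big)^2\,.
\label{squares}
\end{align}
We take all fields proportional to $e^{-i\omega t+ikx}$ and write $\zeta=i\eta$. In terms of the radial momenta $\Pi_\chi$ and $\Pi_\eta$, the equations of motion become
\begin{align}
\chi'&={P\over hW}\,\Pi_\chi-{qdk\over W}\,\eta\,,&
\Pi_\chi'&={qdk\over W^3}\,\Pi_\eta+v\,\chi\,,\nonumber\\
\eta'&={P\over hW^3}\,\Pi_\eta-{qdk\over W^3}\,\chi\,,&
\Pi_\eta'&={qdk\over W}\,\Pi_\chi+W^2v\,\eta\,,
\label{system}
\end{align}
where
\beq
v={W^2-d^2\over W^3}\,k^2-{\omega^2\over fW}\,.
\eeq
The transverse field does not mix with $\zeta$, so it obeys eq. (3.9) of \cite{IJR} at $B=0$:
\beq
a_y'={\Pi_y\over fW}\,,\qquad\qquad \Pi_y'=\Big({\tau^2k^2\over W}-{P\,\omega^2\over hW}\Big)a_y\,.
\label{transverse}
\eeq
At the boundary $E_x=-\Pi_\chi$, $J_x=i\omega\chi$, $E_y=i\omega a_y$, and $J_y=-\Pi_y$. We keep the position of the defect fixed and impose (\ref{anyon_bc}). The quasinormal modes are then the infalling solutions with
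\beq
\eta=0\,,\qquad a_y=n\,\chi\,,\qquad \Pi_\chi=-n\,\Pi_y\qquad\qquad(r\to\infty)\,.
\label{UV}
\eeq
For these solutions $\eta\sim r^{-5}$ and $\Pi_\eta$ stays finite. If the longitudinal and transverse solutions are normalized independently, the last two conditions combine into
\beq
\big[\,\Pi_\chi\,a_y+n^2\,\chi\,\Pi_y\,\big]_{r\to\infty}=0\,.
\label{spectrum}
\eeq

Let us show that no mode grows in time. Suppose that $k$ is real and ${\rm Im}\,\omega>0$. The quantity $\bar\chi\,\Pi_\chi+\bar\eta\,\Pi_\eta+\bar a_y\Pi_y$ vanishes at the horizon, where the infalling solution decays. It also vanishes at the boundary, by (\ref{UV}). In its radial derivative the mixing terms cancel, and integration gives
\begin{align}
&\omega^2\int dr\Big[{|\chi|^2+W^2|\eta|^2\over fW}+{P|a_y|^2\over hW}\Big]
=\int dr\Big[{P\over hW}\Big(|\Pi_\chi|^2+{|\Pi_\eta|^2\over W^2}\Big)+{|\Pi_y|^2\over fW}\nonumber\\
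&\qquad\qquad+k^2\,{r^4+q^2r_h^4\over W^3}\big(|\chi|^2+W^2|\eta|^2\big)+{\tau^2k^2\over W}|a_y|^2\Big]\,.
\label{energy}
\end{align}
Hence $\omega^2$ is real and non-negative, which contradicts ${\rm Im}\,\omega>0$. By (\ref{duality}) the conclusion holds for all $q$, $T$, $B$, and $n$ (for $\tilde n=\infty$ the conditions (\ref{UV}) read $\eta=\chi=\Pi_y=0$). It concerns only the singlet sector. The chiral symmetry breaking instability at large $B$ \cite{GKS} lies outside it.

\section{Zero sound}
\label{zs}

We now set $T=0$ and, to begin with, $n=0$. We use scale invariance to put $d=1$, so that $W^2=1+r^4$ and $\mu=K$. We take $\omega\sim k\ll1$ at fixed $q$.

In the near-horizon region $r\sim\omega$, both $\chi$ and $\eta$ obey $(r^4X')'+\omega^2X=0$ at leading order. The infalling solution and its expansion for $r\gg\omega$ are
\begin{align}
X&=c_X\Big(1-{i\omega\over r}\Big)e^{i\omega/r}=c_X\Big(1+{\omega^2\over2r^2}+{i\omega^3\over3r^3}+\ldots\Big)\,,\nonumber\\
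\Pi_X&=-c_X\,\omega^2r\,e^{i\omega/r}=-c_X\Big(\omega^2r+i\omega^3-{\omega^4\over2r}+\ldots\Big)\,.
\label{inner}
\end{align}
We normalize $c_\chi=1$. In the variables $r/\omega$ and $\Pi_X/\omega^3$, the mixing terms of (\ref{system}) have coefficient $qk\omega$ and all other corrections are ${\cal O}(k^4)$. We will see that $c_\eta={\cal O}(k)$. The relative corrections to (\ref{inner}) are therefore ${\cal O}(k^3)$ for $X=\chi$ and ${\cal O}(k)$ for $X=\eta$.

For the outer region $r\gg\omega$ we introduce
\beq
I(r)=\int_r^\infty{d\rho\over W(\rho)}\,,\qquad\qquad\Delta={k^2\over2}-\omega^2\,.
\eeq
Since $(r/W)'=(1-r^4)/W^3$, we have
\beq
\eta_1\equiv\int_r^\infty{qk\over W^3}\,d\rho={qk\over2}\Big(I-{r\over W}\Big)\,,\qquad
G\equiv-\int_r^\infty v\,d\rho=-{k^2\over2}{r\over W}-\Delta\,I\,.
\label{eta1G}
\eeq
Iterating (\ref{system}), the solution that matches (\ref{inner}) and has $\eta(\infty)=0$ is
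\beq
\chi=1+{\cal O}(k^2)\,,\qquad\eta=\eta_1+{\cal O}(k^3)\,,\qquad\Pi_\eta={\cal O}(k^3)\,.
\label{outer}
\eeq
In particular $c_\eta=qkK/2$ at leading order. Moreover $\Pi_\chi'=v+{\cal O}(k^4)$, and (\ref{inner}) fixes the integration constant:
\beq
\Pi_\chi=G+K\Delta-i\omega^3+{\cal O}(k^4)\,.
\label{Pi_outer}
\eeq
The condition $\Pi_\chi(\infty)=0$ gives $K\Delta=i\omega^3+{\cal O}(k^4)$, that is,
\beq
\omega=\pm{k\over\sqrt2}-{i\,k^2\over4\mu}+{\cal O}(k^3)\,.
\label{leading}
\eeq
The flux has dropped out of both terms. The reason can be read from the last square in (\ref{squares}). It vanishes when $\zeta'=\chi_x\,\partial z_0'/\partial d$, so the brane takes at each point the equilibrium shape that corresponds to the local density. The speed is then the thermodynamic one, $u_0^2=\partial\log\mu/\partial\log d=1/2$. This agrees with the fact that the free energy is constant along the Higgs branch \cite{Ammon}.

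Two more orders can be obtained without correcting the outer solution. Let us define
\beq
Q=\Pi_\chi+\eta_1\Pi_\eta-G\,\chi\,,
\eeq
which vanishes at $r=\infty$ on a quasinormal mode. Eqs. (\ref{system}) and (\ref{eta1G}) imply the exact relation
\beq
Q'={qk\over W}\big(\eta_1\Pi_\chi+G\,\eta\big)+W^2v\,\eta_1\eta-{P\over r^4W}\,G\,\Pi_\chi\,.
\eeq
On the mode we have $\Delta={\cal O}(k^3)$ and $\Pi_\chi=G+{\cal O}(k^4)$. We can thus replace $\Pi_\chi\to G$ and $\eta\to\eta_1$ on the right-hand side, with an error ${\cal O}(k^6)$. Using $P/r^4=q^2+W^2/r^4$, we find $Q'=k^4Y_1+k^2\Delta\,Y_2+{\cal O}(k^6)$, where
\begin{align}
Y_1&=-{1\over4r^2W}+{q^2\over8}\Big[{r^4-1\over W}\,I^2-2rI+{r^2\over W}\Big]\,,\nonumber\\
Y_2&=-{I\over r^3}+{q^2\over4}\Big[{r^4-3\over W}\,I^2-2rI+{r^2\over W}\Big]\,.
\end{align}
Let us match the $r$-independent terms of $Q$ in the overlap region. On the near-horizon side we use (\ref{inner}) together with $G=-K\Delta-\omega^2r+{\cal O}(k^2r^5)$. The corrections to (\ref{inner}) change $Q$ only at order $k^6$. On the outer side the $r$-independent term is minus the finite part (f.p.) of $\int_0^\infty Q'dr$, defined by discarding powers of the cutoffs. Therefore
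\beq
K\Delta-i\omega^3\Big(1+{q^2K^2k^2\over4}\Big)+\fp\big(k^4Y_1+k^2\Delta\,Y_2\big)dr={\cal O}(k^6)\,.
\label{matching}
\eeq

All the integrals reduce to $K$ and to the Euler beta integral
\beq
\ell\equiv\fp{r^2\over W}\,dr={\Gamma(3/4)\,\Gamma(-1/4)\over4\sqrt\pi}=-{\pi\over2K}\,.
\eeq
Indeed, the change of variable $r\to1/r$ shows that the finite part of $\int dr/(r^2W)$ is also $\ell$. Integrating by parts with $I'=-1/W$ and $3r^4/W=(rW)'-1/W$, we get
\begin{align}
\int_0^\infty{I^2\over W}\,dr&={K^3\over3}\,,&\fp2rI\,dr&=\ell\,,\nonumber\\
\fp{I\over r^3}\,dr&=-{\ell\over2}\,,&\fp{r^4I^2\over W}\,dr&={\ell\over3}-{K^3\over9}\,.
\end{align}
The linear divergences at large $r$ cancel inside $Y_1$ and $Y_2$, and we are left with
\beq
\fp Y_1\,dr=-{\ell\over4}+q^2\Big({\ell\over24}-{K^3\over18}\Big)\,,\qquad
\fp Y_2\,dr={\ell\over2}+q^2\Big({\ell\over12}-{5K^3\over18}\Big)\,.
\eeq
We substitute these values in (\ref{matching}), use $K\Delta\approx i\omega^3$ in the last term, and restore $d$:
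\beq
\omega^2={k^2\over2}-{i\omega^3\over\mu}\Big(1+\beta_2\,{k^2\over\mu^2}\Big)+\beta_1\,{k^4\over\mu^2}+{\cal O}(k^6)\,,
\eeq
with
\beq
\beta_1={\pi\over8}-q^2\Big({\pi\over48}+{K^4\over18}\Big)\,,\qquad
\beta_2={\pi\over4}+q^2\Big({\pi\over24}+{19K^4\over36}\Big)\,.
\eeq
Solving by iteration, the relative corrections to the real and imaginary parts of (\ref{leading}) are $k^2/\mu^2$ times $\beta_1-5/16$ and $2\beta_1+\beta_2-1$, respectively. Thus, for any flux,
\begin{align}
{\rm Re}\,\omega&=\pm{k\over\sqrt2}\,\bigg[1+\bigg({2\pi-5\over16}-\Big({\pi\over48}+{K^4\over18}\Big)q^2\bigg){k^2\over\mu^2}\bigg]+{\cal O}(k^5)\,,
\label{Re_omega}\\
{\rm Im}\,\omega&=-{k^2\over4\mu}\,\bigg[1+\Big({\pi\over2}-1+{5K^4\over12}\,q^2\Big){k^2\over\mu^2}\bigg]+{\cal O}(k^5)\,.
\label{Im_omega}
\end{align}
At a given small momentum the flux lowers the frequency of the zero sound and increases its damping.

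Let us now restore $B$ and $n$. For $n=B/d$ we have $\tilde n=0$. The entire singlet spectrum is then that of the ordinary fluid with density $\tilde d$, however strong the field is. In particular (\ref{Re_omega}) and (\ref{Im_omega}) hold with $\mu\to\tilde\mu=K\tilde d^{1/2}$.

For $\tilde n={\cal O}(k)$ we also need the transverse solution. In units $\tilde d=1$ it is $a_y=re^{i\omega/r}$ near the horizon and $a_y=i\omega+K-I$ outside. Hence $a_y(\infty)=K+i\omega$ and $\Pi_y(\infty)=1$, up to ${\cal O}(k^2)$. With (\ref{Pi_outer}), the condition (\ref{spectrum}) becomes $(K\Delta-i\omega^3)(K+i\omega)+\tilde n^2={\cal O}(k^4)$. To leading order in each part,
\beq
({\rm Re}\,\omega)^2={k^2\over2}+\omega_c^2\,,\qquad
{\rm Im}\,\omega=-{1\over\tilde\mu}\Big({k^2\over4}+\omega_c^2\Big)\,,\qquad
\omega_c={\tilde d\over\tilde\mu}\,{|B-nd|\over d+\tau^2nB}\,.
\label{gap}
\eeq
For small $B$ and $n$ the gap reduces to the value $|B-nd|/\mu$ of \cite{IJR}. This is as it should be, since the mixing is absent at $k=0$.

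\section{Zero sound at large flux}
\label{large}

For $q\gg1$ the corrections in (\ref{Re_omega}) and (\ref{Im_omega}) are of order $(kL)^2$. This suggests taking $q\to\infty$ at $T=0$ with
\beq
\kappa={qk\over\sqrt d}={kL\over K}\,,\qquad\qquad\nu={q\omega\over\sqrt d}={\omega L\over K}
\eeq
held fixed. It is understood that the probe limit is taken first. We again put $d=1$ and start with $n=0$.

Let us use the coordinate $u=K-I(r)\in[0,K]$, which is proportional to $z_0$, and the momenta $\pi_X=q^2\Pi_X$. At fixed $r$ we have $P/(q^2h)=1+{\cal O}(q^{-2})$. Up to terms of that order, (\ref{system}) becomes
\begin{align}
\partial_u\chi&=\pi_\chi-\kappa\,\eta\,,&
\partial_u\pi_\chi&={\kappa\over W^2}\,\pi_\eta+\Big({\kappa^2r^4\over W^2}-\nu^2\Big)\chi\,,\nonumber\\
W^2\partial_u\eta&=\pi_\eta-\kappa\,\chi\,,&
\partial_u\pi_\eta&=\kappa\,\pi_\chi+\big(\kappa^2r^4-\nu^2W^2\big)\eta\,.
\label{limit_system}
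\end{align}
When the momenta are eliminated the two fields decouple:
\beq
\partial_u^2\chi=m^2\chi\,,\qquad\partial_u\big(W^2\partial_u\eta\big)=m^2W^2\eta\,,\qquad m^2\equiv\kappa^2-\nu^2\,.
\label{decoupled}
\eeq
They remain coupled through the conditions at $u=0$. The near-horizon region is now $r\sim1/q$. There (\ref{inner}) holds for both fields, with corrections of relative order $qk\omega={\cal O}(1/q)$. Matching the $r$-independent terms gives
\beq
\pi_\chi(0)=-{i\nu^3\over q}\,\chi(0)\,,\qquad\qquad\pi_\eta(0)=-{i\nu^3\over q}\,\eta(0)\,,
\label{IR}
\eeq
up to ${\cal O}(q^{-2})$. At $u=K$ the conditions (\ref{UV}) reduce to $\eta=\partial_u\chi=0$.

The first equation in (\ref{decoupled}) gives $\chi\propto\cosh m(K-u)$. For the second we use $\partial_ur=W$, which implies $\partial_u^2W=6r^2W$. The function $\psi=W\eta$ then satisfies
\beq
\partial_u^2\psi=\big(6\wp+m^2\big)\psi\,,\qquad\qquad\wp\equiv r^2\,,\qquad(\partial_u\wp)^2=4\wp^3+4\wp\,.
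\eeq
This is the Lam\'e equation of degree two, which we solve by Hermite's method \cite{WW}. Let us define
\beq
\Phi=r^4-{m^2\over3}\,r^2+1+{m^4\over9}\,,\qquad\qquad C={m\over9}\sqrt{(9+m^4)(12+m^4)}\,.
\eeq
Note that $\Phi>0$ for real $m^2$. Direct substitution shows that
\beq
{1\over2}\,\Phi\,\partial_u^2\Phi-{1\over4}(\partial_u\Phi)^2+C^2=\big(6\wp+m^2\big)\Phi^2\,,
\eeq
which is the condition for $\sqrt\Phi\,\exp(\pm C\int du/\Phi)$ to be solutions. The one that vanishes at the boundary is
\beq
\eta\propto{\sqrt\Phi\over W}\,\sinh\Big(C\int_u^K{du\over\Phi}\Big)\,.
\eeq
Since $\partial_u\Phi=\partial_uW=0$ at $u=0$, the logarithmic derivatives $R_X=-\partial_u\log X|_{u=0}$ are
\beq
R_\chi=m\tanh(mK)\,,\qquad R_\eta=m\sqrt{12+m^4\over9+m^4}\,\coth\Theta\,,\qquad\Theta\equiv C\int_0^\infty{dr\over\Phi\,\sqrt{1+r^4}}\,.
\eeq
By (\ref{limit_system}), at $u=0$ we have $\pi_\chi=\kappa\eta-R_\chi\chi$ and $\pi_\eta=\kappa\chi-R_\eta\eta$. The conditions (\ref{IR}) therefore have a non-trivial solution when
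\beq
\Big(R_\chi-{i\nu^3\over q}\Big)\Big(R_\eta-{i\nu^3\over q}\Big)=\kappa^2\,.
\eeq
Let us write $\nu=\nu_0-i\nu_1/q+{\cal O}(q^{-2})$. At leading order we obtain the dispersion curve in parametric form:
\beq
\boxed{\;\kappa^2=m^2\,\sqrt{12+m^4\over9+m^4}\;{\tanh(mK)\over\tanh\Theta(m)}\,,\qquad\nu_0^2=\kappa^2-m^2\,,\qquad0<m<\infty\,.\;}
\label{curve}
\eeq
At the next order $\delta m^2=-2\nu_0\,\delta\nu$ at fixed $\kappa$, and we get the width
\beq
\nu_1={\nu_0^2\over2}\;{R_\chi+R_\eta\over\partial_{m^2}(R_\chi R_\eta)}\,.
\label{width}
\eeq

Let us analyze these expressions. Differentiating (\ref{decoupled}) with respect to $m^2$ and integrating by parts, we find
\beq
\partial_{m^2}R_\chi=\int_0^K{\chi^2\over\chi(0)^2}\,du>0\,,\qquad\qquad
\partial_{m^2}R_\eta=\int_0^K{W^2\eta^2\over\eta(0)^2}\,du>0\,.
\eeq
Thus $R_\chi R_\eta$ increases from $0$ to $\infty$ with $m$, and (\ref{curve}) defines exactly one mode below the light cone for each $\kappa>0$. The identity (\ref{energy}), applied to (\ref{limit_system}) with $\pi_X(0)=0$, shows that $\nu_0^2>0$. It follows that $\nu_1>0$.

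For small $m$ we use $\int_0^\infty dr/W^3=K/2$ and $\int_0^\infty r^2dr/W^5=\pi/(8K)$ to get
\beq
R_\chi=Km^2\Big(1-{K^2m^2\over3}+\ldots\Big)\,,\qquad
R_\eta={2\over K}\Big[1+\Big({K^2\over9}-{\pi\over12K^2}\Big)m^2+\ldots\Big]\,.
\eeq
Eqs. (\ref{curve}) and (\ref{width}) then give
\beq
\nu_0={\kappa\over\sqrt2}\Big[1-\Big({\pi\over48K^2}+{K^2\over18}\Big)\kappa^2+\ldots\Big]\,,\qquad
\nu_1={\kappa^2\over4K}\Big[1+{5K^2\over12}\,\kappa^2+\ldots\Big]\,.
\eeq
These are precisely the large $q$ limits of (\ref{Re_omega}) and (\ref{Im_omega}). This identifies the mode as the zero sound. It also checks the flux-dependent coefficients of section \ref{zs}, which were obtained from different integrals.

For large $m$ we have $\Theta\approx mK$, and both hyperbolic tangents approach one exponentially. Then $\nu_0^2\approx3/(2m^2)$ and $R_\chi\approx R_\eta\approx m\approx\kappa$, so that
\beq
\omega\approx\sqrt{3\over2}\;{d\over q^2k}\,\bigg(1-{i\over q}\sqrt{3\over2}\,\bigg)\,,\qquad\qquad kL\gg1\,.
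\label{tail}
\eeq
The positive function $\nu_0(\kappa)$ therefore vanishes at both ends of its range. The frequency of the zero sound has a maximum of order $1/L$ at a momentum of order $1/L$, and its group velocity is negative at large $kL$. Furthermore, $\nu_1/\nu_0$ is continuous and tends to $0$ and $\sqrt{3/2}$ at the two ends, so it is bounded. Along the whole curve the mode survives for at least of order $q$ oscillations.

The anyonic fluid is solved in the same way, with $\tan\vartheta\equiv\tau n$ held fixed. At leading order (\ref{transverse}) becomes $\partial_u^2a_y=m^2a_y$, and the near-horizon solution $re^{i\omega/r}$ imposes $a_y(0)=0$. The conditions $\pi_\chi(0)=\pi_\eta(0)=0$ give $\partial_u\chi=-\kappa^2\chi/R_\eta$ at $u=0$. Hence
\beq
a_y\propto\sinh mu\,,\qquad\qquad\chi\propto\cosh mu-{\kappa^2\over mR_\eta}\,\sinh mu\,.
\eeq
Eq. (\ref{spectrum}) now reads $a_y\,\partial_u\chi+\tan^2\vartheta\;\chi\,\partial_ua_y=0$ at $u=K$, that is,
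\beq
\kappa^2=m\,R_\eta\,\big[\cos^2\vartheta\,\tanh(mK)+\sin^2\vartheta\,\coth(mK)\big]\,,
\label{anyon_curve}
\eeq
where $m^2=\kappa^2-\nu_0^2$ may have either sign. At $k=0$ the bracket vanishes for $\tan^2(\omega L)=\tan^2\vartheta$. The gap of the zero sound is thus $|\vartheta|/L$, for any $|\vartheta|\le\pi/2$. A magnetic field is included by the replacement $(d,n)\to(\tilde d,\tilde n)$, and for small $\vartheta$ we recover the gap in (\ref{gap}).

The curve (\ref{curve}) is not special to the D3-D5 system. Consider a D$p$-D$(p+2)$ intersection at $T=0$, with warp factor $1/h=r^{p-7}$. The factor $\tau r$ in front of the three-dimensional Born-Infeld term becomes $h^{-1/4}(r^4+q^2h)^{1/2}$. We then obtain (\ref{Ldual}) with $\tau^2r^4\to r^4+q^2h$ and $qr^4z'\to qhz'$. The system (\ref{system}) keeps its form, with the same $W$, and depends on $p$ only through $P/h=q^2+W^2/h$. Its limit is again (\ref{limit_system}). For $p<5$ the near-horizon region is $r\sim\omega^{2/(5-p)}$, where $\pi_X\sim\nu^2rX\to0$. Therefore (\ref{curve}) also holds for the D2-D4 and D4-D6 intersections, although the width is different.

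\section{Diffusion constant}
\label{diff}

We now take $T\neq0$, with arbitrary $q$ and $n$, and consider $\omega\sim k^2\to0$. The infalling solutions of (\ref{system}) and (\ref{transverse}) behave as $(r-r_h)^{-i\omega/4r_h}$. At the horizon they satisfy
\beq
\Pi_\chi=-{i\omega\over\sigma_0}\,\chi\,,\qquad\Pi_\eta=-{i\omega W_h^2\over\sigma_0}\,\eta\,,\qquad\Pi_y=-i\omega\,\sigma_0\,a_y\,,
\eeq
where $W_h=W(r_h)$ and $\sigma_0=W_h/r_h^2$. At leading order $\chi$ and $a_y$ are constant and $\eta={\cal O}(k)$. Then $\Pi_\eta={\cal O}(k^3)$, and it affects $\Pi_\chi$ only at order $k^4$. Let us define
\beq
\Lambda_j=\int_{r_h}^\infty{dr\over W^j}\,.
\eeq
Integrating the equations for the momenta up to the boundary, we get
\beq
{\Pi_\chi\over\chi}=-{i\omega\over\sigma_0}+k^2\big(\Lambda_1-d^2\Lambda_3\big)\,,\qquad\qquad
{\Pi_y\over a_y}=-i\omega\,\sigma_0+\tau^2k^2\Lambda_1\,,
\eeq
up to ${\cal O}(k^4)$. The condition (\ref{spectrum}) gives $\omega=-iDk^2$, with
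\beq
D=\sigma_0\,{(1+\tau^2n^2)\Lambda_1-d^2\Lambda_3\over1+n^2\sigma_0^2}\,.
\eeq
We restore the magnetic field with (\ref{duality}), using $\sigma_0^2=\tau^2+\tilde d^{\,2}/r_h^4$. The result is
\beq
D={r_h^2\,W_h\over r_h^4+B_*^2}\,\big(\Lambda_1-d_*^2\,\Lambda_3\big)\,,\qquad
d_*={d+\tau^2nB\over\sqrt{1+\tau^2n^2}}\,,\qquad B_*={B-nd\over\sqrt{1+\tau^2n^2}}\,.
\label{D}
\eeq
With $M=d^2+\tau^2B^2+q^2r_h^4$, the two integrals are
\beq
\Lambda_1={1\over r_h}\,F\Big({1\over2},{1\over4};{5\over4};-{M\over r_h^4}\Big)\,,\qquad\qquad
\Lambda_3={1\over2M}\Big(\Lambda_1-{r_h\over W_h}\Big)\,.
\eeq
The diffusion of anyons without flux was studied in \cite{BL,Brattan}. The case with flux was left open in \cite{IJR}.

Let us examine (\ref{D}) at $n=0$. The prefactor is the DC conductivity $\sigma_{xx}$, as one finds by applying the duality rotation to Ohm's law $J_i=\sigma_0E_i$ at $B=0$. The chemical potential is $d\,\Lambda_1$, and its derivative with respect to $d$ is $\Lambda_1-d^2\Lambda_3$. Thus (\ref{D}) satisfies the Einstein relation. The diffusion constant $D_0$ found at fixed embedding, eq. (5.12) of \cite{IJR}, differs from it by
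\beq
D_0-D={r_h^2\,W_h\over r_h^4+B^2}\int_{r_h}^\infty{q^2d^2\,h\;dr\over W^3\,(W^2+q^2h)}\,.
\eeq
The two agree when $qd=0$, which includes the neutral plasma of \cite{MW}. Otherwise $D_0$ is strictly too large. In particular, for $B=n=0$ and $T\to0$ we find $D\approx\mu/(2\pi^2T^2)$, independently of the flux.

\section{Conclusions and outlook}
\label{concl}

On the Higgs branch of the D3-D5 system a density wave necessarily deforms the brane. When this is taken into account, the speed and the leading attenuation of the zero sound do not depend on the flux. The flux enters through the thickness $L$ of the defect, and we computed its first effects in (\ref{Re_omega}) and (\ref{Im_omega}). At large flux we found the dispersion relation for all $kL$, eqs. (\ref{curve}) and (\ref{width}). It describes a sharp excitation whose frequency rises to a maximum and then decays as in (\ref{tail}). We also obtained the anyonic version (\ref{anyon_curve}) of this curve and the general diffusion constant (\ref{D}).

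Several questions remain. We have established the maximum only for large $q$. The cubic term in (\ref{Re_omega}) changes sign already at $q^2=9(2\pi-5)/(3\pi+8K^4)\approx0.11$, but finding the smallest flux at which the curve turns over probably requires a numerical solution of (\ref{system}). We have also not considered massive hypermultiplets, or the points of the Higgs branch without spherical symmetry \cite{CK,Ammon}, among them the D3-D7 instantons. Since the free energy is the same at all those points, it is natural to conjecture that the speed of zero sound is constant over the whole moduli space.

\end{document}
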